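\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\gw}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\nub}{\overline{\nu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Minimizing movements for $K$-energy]{A short proof of long time existence
of minimizing movements for $K$-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

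\begin{abstract}
We give a short proof of Streets' theorem that the $K$-energy has a minimizing
movement, defined for all time, starting at any point in the completion of the
space of K\"ahler potentials. The argument is carried out on smooth
$\eps$-geodesics, and the only uniform estimate it needs for them is a $C^0$
bound. It uses neither weak geodesics nor the general theory of gradient flows
in metric spaces.
\end{abstract}


\maketitle

\section{Introduction}

Consider a compact K\"ahler manifold $(M,\gw)$ of complex dimension $n$, and
write $\HH$ for the set of $\phi\in C^\infty(M)$ with
$\gw_\phi:=\gw+\ii\del\delb\phi>0$. If $s_\phi$ is the scalar curvature of
$\gw_\phi$ and $\bar s$ is its mean, the \emph{Calabi flow} is the equation
\begin{align}
\frac{\del\phi}{\del t}=s_\phi-\bar s .
\end{align}
It is the gradient flow of the $K$-energy $\nu$ for the Mabuchi metric on $\HH$.
Smooth solutions were long conjectured to exist for all time, but a finite time
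singularity on $\mathbb{CP}^{10}$ has recently been announced \cite{OpenAI}.
Streets \cite{Streets} introduced a weak solution which always exists. It is a
path in the metric completion $\Hb$ of $\HH$, obtained as a limit of the
implicit Euler scheme. The purpose of this paper is to give a short proof of his
main theorem. The definitions are recalled in \S\ref{defsec}.

\begin{thm}[\cite{Streets} Theorem 1.3]\label{mainthm}
Every $\phi_0\in\Hb$ is the initial condition of a $K$-energy minimizing
movement $\phi:[0,\infty)\to\Hb$. In fact the discrete Calabi flows starting at
$\phi_0$ are uniquely defined for all partitions, and converge to $\phi$ locally
uniformly in time as the mesh tends to zero.
\end{thm}

We do not assume that $\phi_0$ has finite $K$-energy. The estimate which gives
convergence also gives the basic properties of the limit.

\begin{thm}[cf.\ \cite{Streets} Theorem 1.4]\label{propthm}
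The path $\phi_t$ is uniformly continuous and satisfies
$\nub(\phi_t)\le\nub(\phi_0)$. Any two such paths satisfy
$d(\phi_t,\psi_t)\le d(\phi_0,\psi_0)$.
\end{thm}

The proofs of Theorem \ref{mainthm} known to us have four ingredients. The first
is Chen's construction of weak geodesics, which rests on a second order estimate
for $\eps$-geodesics that is uniform in $\eps$ \cite{Chen}. The second is the
nonpositive curvature of $\Hb$, deduced from Calabi-Chen \cite{CalabiChen}. The
third, and deepest, is the convexity of $K$-energy along weak geodesics. Streets
obtained what he needed from the partial regularity theory of Chen-Tian
\cite{ChenTian}. Today one would quote Berman-Berndtsson \cite{BB}, who use
Bergman kernels, or Chen-Li-P\u{a}un \cite{CLP}, who use an auxiliary family of
Monge-Amp\`ere equations, and then extend the result to $\Hb$ as in
\cite{Streets} or \cite{BDL}. The fourth is Mayer's generation theorem
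\cite{Mayer}.

We use none of these results. Apart from textbook material, our one input is the
smooth solvability of a nondegenerate Monge-Amp\`ere equation for each fixed
$\eps>0$ (Theorem \ref{dirichlet}). An $\eps$-geodesic defines a K\"ahler metric
on the product of $M$ with a cylinder, and subharmonic functions for this metric
have convex integrals over $M$. We apply this principle twice. Applied to
$Y^2/t$, where $Y$ is a Jacobi field, it gives the convexity of the squared
distance. Applied to a regularized logarithm of the volume form, and combined
with the Bochner formula, it gives the convexity of $\nu$ up to an error
$O(\sqrt\eps)$. These approximate statements are all that the Euler scheme
requires, so we never take a limit of $\eps$-geodesics.

\begin{rmk}
The closest earlier work is \cite[\S5]{CLP}, where a truncated $K$-energy is
shown to be almost convex along $\eps$-geodesics. The truncation, which bounds
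the volume form below by a small multiple of $e^{-k\phi}\gw^n$, comes from
\cite{BB}, and we borrow it. In \cite{CLP} it is imposed by taking a maximum, and
the error is estimated pointwise using Chen's second order estimate (see
\cite[\S3]{Li}). We take a sum instead, read the pointwise inequality off the
Bochner formula, and observe that the integrated error is controlled by a
cohomological constant. This is what removes the need for that estimate.

The convexity of the norm of Jacobi fields along $\eps$-geodesics is due to
Calabi-Chen \cite{CalabiChen}, and was generalized by Lempert
\cite[Theorem 6.1]{Lempert}. Passing from a Lipschitz logarithm to the midpoint
inequality is a classical argument in finite dimensions \cite[Ch.~XI]{Lang}. In
\S\ref{ltesec} we adapt the discrete variational inequality of
\cite[Ch.~4]{AGS} and the induction of Crandall-Liggett \cite{CL} and Kobayashi
\cite{Kobayashi}, which was carried over to metric spaces in \cite{CD}.
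\end{rmk}

The paper is organized as follows. We fix notation in \S\ref{spacesec}, and prove
the estimates along $\eps$-geodesics in \S\ref{geodsec}. Minimizing movements are
defined in \S\ref{defsec}, and Theorems \ref{mainthm} and \ref{propthm} are
proved in \S\ref{ltesec}.

\section{The space of K\"ahler potentials}\label{spacesec}

Let $V=\int_M\gw^n$, and let $\rho=-\ii\del\delb\log\gw^n$ be the Ricci form of
$\gw$. We fix $k\ge0$ with $\rho\le k\gw$. For $\phi\in\HH$ we write $\tr_\phi$
for the trace with respect to $\gw_\phi$, and set
\begin{align*}
\Delta_\phi f=\tr_\phi\ii\del\delb f,\qquad
|\del f|^2_\phi=\tr_\phi\ii\del f\wedge\delb f,\qquad
F_\phi=\log\frac{\gw_\phi^n}{\gw^n}.
\end{align*}
Thus $s_\phi=\tr_\phi\rho-\Delta_\phi F_\phi$. Other normalizations of the scalar
curvature only rescale time.

\begin{defn}
The \emph{Mabuchi metric} is $\|f\|_\phi^2=\int_Mf^2\gw_\phi^n$. The
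\emph{distance} $d(\phi,\psi)$ is the infimum of the lengths of smooth paths in
$\HH$ from $\phi$ to $\psi$. It separates points (see Remark \ref{separates}),
and we write $(\Hb,d)$ for the completion of $(\HH,d)$.
\end{defn}

\begin{defn}
The \emph{$K$-energy} \cite{Mabuchi} is the function $\nu:\HH\to\mathbb R$ with
$\nu(0)=0$ and
\begin{align*}
d\nu_\phi(f)=-\int_Mf(s_\phi-\bar s)\gw_\phi^n .
\end{align*}
The \emph{Calabi energy} is $\CC(\phi)=\|s_\phi-\bar s\|_\phi^2$.
\end{defn}

As in \cite{ChenLBM}, we split off the entropy by writing
$\nu(\phi)=P(\phi)+\int_MF_\phi\gw_\phi^n$. The derivative of the entropy in the
direction $f$ is
$\int_M(1+F_\phi)\Delta_\phi f\,\gw_\phi^n=\int_Mf\Delta_\phi F_\phi\,\gw_\phi^n$,
and therefore
\begin{align}\label{dP}
dP_\phi(f)=\int_Mf\,(\bar s\,\gw_\phi-n\rho)\wedge\gw_\phi^{n-1}.
\end{align}

\section{The structure of approximate geodesics}\label{geodsec}

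\subsection{Existence and integration over the fibers}

\begin{defn}
For $\eps>0$, a smooth path $u:[0,1]\to\HH$ is an \emph{$\eps$-geodesic} if
\begin{align}\label{epsgeod}
\left(\ddot u-|\del\dot u|_u^2\right)\gw_u^n=\eps\,\gw^n .
\end{align}
\end{defn}

Let $\Sigma=\{\zeta\in\mathbb C\mid 0\le\zeta+\bar\zeta\le1\}/\ii\,\mathbb Z$, and
put $t=\zeta+\bar\zeta$ and $\beta=\ii\,d\zeta\wedge d\bar\zeta$. We regard a path
$u_t$ as a function on $N=M\times\Sigma$, and pull forms back to $N$ without
changing notation. The form $\Omega=\gw+\ii\del\delb u$ on $N$ is
\begin{align}\label{Omega}
\Omega=\gw_{u_t}+\ii\left(d\zeta\wedge\delb_M\dot u+\del_M\dot u\wedge
d\bar\zeta\right)+\ddot u\,\beta ,
\end{align}
so that $\Omega^{n+1}=(n+1)(\ddot u-|\del\dot u|^2_u)\,\gw_u^n\wedge\beta$. Hence
$u$ is an $\eps$-geodesic exactly when
\begin{align}\label{MA}
\Omega>0,\qquad \Omega^{n+1}=(n+1)\,\eps\,\gw^n\wedge\beta .
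\end{align}
We write $\Delta=\tr_\Omega\ii\del\delb$ for the Laplacian of the K\"ahler
manifold $(N,\Omega)$.

\begin{thm}[\cite{Chen} \S3; \cite{GuanLi} Theorem 1.1]\label{dirichlet}
For $\phi_0,\phi_1\in\HH$ and $\eps>0$ there is a solution $u\in C^\infty(N)$ of
(\ref{MA}) with $u=\phi_0$ on $\{t=0\}$ and $u=\phi_1$ on $\{t=1\}$.
\end{thm}

The subsolution required in \cite{GuanLi} is the function $v$ in the next proof.
By the maximum principle $u$ is unique, so it depends on $\zeta$ only through $t$
and is an $\eps$-geodesic. The linearization of (\ref{MA}) is the Dirichlet
problem for $\Delta$, which is invertible. By the implicit function theorem, $u$
therefore depends smoothly on its endpoints.

\begin{lemma}\label{barrier}
Let $u$ be the $\eps$-geodesic from $\phi_0$ to $\phi_1$, and let
$\lambda_t=(1-t)\phi_0+t\phi_1$. Then
\begin{align*}
\lambda_t-A_\eps\,t(1-t)\le u_t\le\lambda_t,\qquad
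A_\eps:=\tfrac12\max_{M\times[0,1]}
\left(|\del(\phi_1-\phi_0)|^2_{\lambda_t}+\eps e^{-F_{\lambda_t}}\right).
\end{align*}
In particular $u$ is bounded uniformly for $\eps\le1$.
\end{lemma}

\begin{proof}
The upper bound holds since $\ddot u>0$. The path $v=\lambda_t-A_\eps t(1-t)$ has
the same endpoints as $u$ and satisfies
$(\ddot v-|\del\dot v|^2_v)\gw_v^n\ge\eps\gw^n$. The maximum principle on $N$
gives $v\le u$.
\end{proof}

\begin{lemma}\label{fiber}
Let $u$ be an $\eps$-geodesic and $f$ a smooth function of $(x,t)$. Then
\begin{align}
\frac{d^2}{dt^2}\int_Mf\,\gw_u^n&=\eps\int_M\Delta f\;\gw^n,\label{fiberf}\\
\frac{d^2}{dt^2}P(u_t)&=\eps\int_M(\bar s-\tr_\Omega\rho)\,\gw^n .\label{fiberP}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{MA}), every $(1,1)$-form $\alpha$ on $N$ satisfies
\begin{align}\label{trace}
\alpha\wedge\Omega^n=\eps\,(\tr_\Omega\alpha)\,\gw^n\wedge\beta .
\end{align}
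The function $g(t)=\int_Mf\gw_u^n$ is the push-forward of $f\Omega^n$ to $\Sigma$.
Push-forward commutes with $\del$ and $\delb$, and $\Omega$ is closed. So
$g''\beta$ is the push-forward of $\ii\del\delb f\wedge\Omega^n$, and
(\ref{fiberf}) follows from (\ref{trace}).

Next, differentiating (\ref{dP}) and integrating by parts gives
\begin{align*}
\frac{d^2}{dt^2}P(u_t)
=&\ \bar s\int_M\left(\ddot u-|\del\dot u|_u^2\right)\gw_u^n\\
&-\int_M\rho\wedge\left(n\,\ddot u\,\gw_u^{n-1}
-n(n-1)\ii\del\dot u\wedge\delb\dot u\wedge\gw_u^{n-2}\right).
\end{align*}
By (\ref{Omega}), the product of the last integrand with $\beta$ is
$\rho\wedge\Omega^n$. Now use (\ref{epsgeod}) and (\ref{trace}).
\end{proof}

\subsection{Convexity of the distance}

\begin{defn}
Given $\phi,\psi\in\HH$, let $\ell^\eps_\phi(\psi)=\dot u_0$, where $u$ is the
$\eps$-geodesic from $\phi$ to $\psi$.
\end{defn}

This approximate inverse of the exponential map has the properties one expects
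in nonpositive curvature.

\begin{lemma}\label{log}
For $\phi,\psi,\psi'\in\HH$ and $\eps>0$ one has
\begin{enumerate}
\item $\|\ell^\eps_\phi(\psi)-\ell^\eps_\phi(\psi')\|_\phi\le d(\psi,\psi')$,
\item $d^2(\phi,\psi)\le\|\ell^\eps_\phi(\psi)\|^2_\phi+\eps\int_M(\psi-\phi)\gw^n$,
\item $\limsup_{\eps\to0}\|\ell^\eps_\phi(\psi)\|_\phi\le d(\phi,\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\psi_r$ be a smooth path from $\psi$ to $\psi'$, let $u=u^r$ be the
$\eps$-geodesic from $\phi$ to $\psi_r$, and put $Y=\del_ru$. Then $Y_0=0$ and
$Y_1=\del_r\psi_r$. Differentiating (\ref{MA}) in $r$ gives $\Delta Y=0$. Since
also $\Delta t=0$, for $t>0$ we have
\begin{align*}
\Delta\frac{Y^2}{t}=\frac2t\left|\del Y-\frac Yt\,\del t\right|_\Omega^2\ge0 .
\end{align*}
By (\ref{fiberf}) the function $g(t)=t^{-1}\|Y_t\|^2_{u_t}$ is convex. It tends to
zero as $t\to0$, so $g(t)/t\le g(1)$. Letting $t\to0$ gives
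$\|\dot Y_0\|_\phi\le\|Y_1\|_{\psi_r}$, that is,
\begin{align*}
\|\del_r\ell_\phi^\eps(\psi_r)\|_\phi\le\|\del_r\psi_r\|_{\psi_r}.
\end{align*}
Integrate in $r$ and take the infimum over paths.

(2) Along the $\eps$-geodesic from $\phi$ to $\psi$,
\begin{align*}
\frac{d}{dt}\|\dot u\|_u^2
=2\int_M\dot u\left(\ddot u-|\del\dot u|_u^2\right)\gw_u^n
=2\eps\int_M\dot u\,\gw^n .
\end{align*}
As $u_t-\phi\le t(\psi-\phi)$, this gives
$\|\dot u_t\|_{u_t}^2\le\|\dot u_0\|_\phi^2+2\eps t\int_M(\psi-\phi)\gw^n$. Now use
$d^2(\phi,\psi)\le\int_0^1\|\dot u_t\|^2_{u_t}dt$.

(3) Lemma \ref{barrier} with $\phi_0=\phi_1=\phi$ gives
$|\ell^\eps_\phi(\phi)|\le A_\eps=O(\eps)$. Apply (1) with $\psi'=\phi$.
\end{proof}

\begin{rmk}\label{separates}
Since $\ell_\phi^\eps(\psi)\le\psi-\phi$, part (3) gives
$\|\max(\phi-\psi,0)\|_\phi\le d(\phi,\psi)$. Exchanging $\phi$ and $\psi$, we
recover Chen's theorem \cite{Chen} that $d$ separates points.
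\end{rmk}

\begin{prop}\label{CN}
Let $m_\eps=u_{1/2}$, where $u$ is the $\eps$-geodesic from $\phi_0\in\HH$ to
$\phi_1\in\HH$. For every $x\in\Hb$,
\begin{align*}
\limsup_{\eps\to0}d^2(x,m_\eps)\le
\tfrac12d^2(x,\phi_0)+\tfrac12d^2(x,\phi_1)-\tfrac14d^2(\phi_0,\phi_1).
\end{align*}
\end{prop}

\begin{proof}
The function $x\mapsto\limsup_{\eps\to0} d(x,m_\eps)$ is $1$-Lipschitz, so we may
assume $x\in\HH$. Write $m=m_\eps$, $\ell=\ell_m^{\eps/4}$ and
$w=\frac12\dot u_{1/2}$. The paths $t\mapsto u_{(1\pm t)/2}$ are
$\frac\eps4$-geodesics starting at $m$, so $\ell(\phi_1)=w$ and
$\ell(\phi_0)=-w$. Lemma \ref{log}(1) and the parallelogram law give
\begin{align*}
\tfrac12d^2(x,\phi_0)+\tfrac12d^2(x,\phi_1)
\ge\tfrac12\|\ell(x)+w\|_m^2+\tfrac12\|\ell(x)-w\|_m^2
=\|\ell(x)\|_m^2+\|w\|_m^2 .
\end{align*}
Since $m$ is uniformly bounded, Lemma \ref{log}(2) gives
$\|\ell(x)\|_m^2\ge d^2(x,m)-C\eps$, and also
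$\|w\|_m^2\ge\max_id^2(m,\phi_i)-C\eps\ge\frac14d^2(\phi_0,\phi_1)-C\eps$.
\end{proof}

\subsection{Convexity of the \texorpdfstring{$K$}{K}-energy}

For $0<\delta\le1$ define
\begin{align*}
\nu_\delta(\phi)=P(\phi)+\int_M\log\left(e^{F_\phi}+\delta e^{-k\phi}\right)\gw_\phi^n .
\end{align*}
The inequalities $0\le\log(1+a)\le a$ for $a\ge0$ show that
\begin{align}\label{nudelta}
\nu(\phi)\le\nu_\delta(\phi)\le\nu(\phi)+\delta\int_Me^{-k\phi}\gw^n .
\end{align}

\begin{lemma}\label{key}
Along the $\eps$-geodesic from $\phi_0$ to $\phi_1$ one has
$\frac{d^2}{dt^2}\nu_\delta(u_t)\ge-C\eps/\delta$, where $C$ depends only on
$(M,\gw)$, $k$ and an upper bound for $\phi_0$ and $\phi_1$.
\end{lemma}

\begin{proof}
Consider on $N$ the functions $F=F_{u_t}$, $G=\log\delta-ku$ and
$\Psi=\log(e^F+e^G)$. By Lemma \ref{fiber},
\begin{align}\label{key1}
\frac{d^2}{dt^2}\nu_\delta(u_t)=\eps\int_M(\Delta\Psi-\tr_\Omega\rho+\bar s)\,\gw^n .
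\end{align}

We first estimate $\Delta F$. Taking $\alpha=\beta$ in (\ref{trace}) gives
$e^F=\eps|\sigma|_\Omega^2$, where $\sigma$ is the holomorphic $1$-form $d\zeta$.
By (\ref{MA}), the Ricci form of $\Omega$ is $\rho$. Choose a unitary frame
$e_0,\dots,e_n$ for $\Omega$ in which $e_1,\dots,e_n$ span
$\ker\sigma=T^{1,0}M$, so that $e_0$ is proportional to the vector dual to
$\sigma$. The Bochner formula and the Cauchy-Schwarz inequality read
\begin{align*}
\Delta|\sigma|^2=|\nabla\sigma|^2+\rho_{0\bar0}|\sigma|^2,\qquad
\left|\del|\sigma|^2\right|^2\le|\sigma|^2|\nabla\sigma|^2 .
\end{align*}
Hence $\Delta F=\Delta\log|\sigma|^2\ge\rho_{0\bar0}$. Since $\Omega$ restricts to
$\gw_u$ on $M$, we conclude that
\begin{align}\label{key2}
\Delta F-\tr_\Omega\rho\ge-\sum_{j=1}^n\rho_{j\bar j}=-\tr_u\rho\ge-k\tr_u\gw .
\end{align}
Next, from $\Delta u=n+1-\tr_\Omega\gw$ we get
\begin{align}\label{key3}
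\Delta G-\tr_\Omega\rho=-k(n+1)+\tr_\Omega(k\gw-\rho)\ge-k(n+1).
\end{align}
Put $\theta=e^F/(e^F+e^G)\in(0,1)$. Then
\begin{align*}
\Delta\Psi=\theta\Delta F+(1-\theta)\Delta G+\theta(1-\theta)|\del(F-G)|_\Omega^2,
\end{align*}
and so (\ref{key2}) and (\ref{key3}) give
\begin{align}\label{key4}
\Delta\Psi-\tr_\Omega\rho\ge-k\,\theta\tr_u\gw-k(n+1).
\end{align}
Finally $\theta\,\gw^n\le e^{F-G}\gw^n=\delta^{-1}e^{ku}\gw_u^n$, and
$u\le\max(\phi_0,\phi_1)$. Therefore
\begin{align*}
\int_M\theta\,(\tr_u\gw)\,\gw^n\le\frac C\delta\int_Mn\,\gw\wedge\gw_u^{n-1}
=\frac{CnV}{\delta}.
\end{align*}
Inserting this and (\ref{key4}) into (\ref{key1}) proves the lemma.
\end{proof}

Both inequalities for $\nu$ that we need now follow. The second was first proved
by Chen \cite[Theorem 1.2]{Chen3}, using \cite{ChenTian}.

\begin{prop}\label{Kconv}
Let $\phi_0,\phi_1\in\HH$ and let $m_\eps$ be as in Proposition \ref{CN}. Then
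\begin{gather}
\limsup_{\eps\to0}\nu(m_\eps)\le\tfrac12\nu(\phi_0)+\tfrac12\nu(\phi_1),\label{Kmid}\\
\nu(\phi_1)\ge\nu(\phi_0)-\sqrt{\CC(\phi_0)}\;d(\phi_0,\phi_1).\label{slope}
\end{gather}
\end{prop}

\begin{proof}
Take $\delta=\sqrt\eps$ and $g(t)=\nu_\delta(u_t)$. By Lemma \ref{key},
$g''\ge-C\sqrt\eps$, so
\begin{align*}
g(\tfrac12)\le\tfrac12g(0)+\tfrac12g(1)+C\sqrt\eps,\qquad
g(1)\ge g(0)+g'(0)-C\sqrt\eps .
\end{align*}
By (\ref{nudelta}), $\nu(m_\eps)\le g(\frac12)$, while $g(i)\to\nu(\phi_i)$ for
$i=0,1$. This gives (\ref{Kmid}).

To compute $g'(0)$, write $\nu_\delta-\nu=\int_M\log(1+\delta q)\gw_\phi^n$ with
$q=e^{-k\phi-F_\phi}$. The derivative of this expression at $\phi_0$ in the
direction $f$ is $\int_Mf\,r_\delta\,\gw_{\phi_0}^n$, where
\begin{align*}
r_\delta=\Delta_{\phi_0}\left(\log(1+\delta q)-\frac{\delta q}{1+\delta q}\right)
-\frac{k\delta q}{1+\delta q}.
\end{align*}
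Here $q$ is evaluated at the fixed smooth potential $\phi_0$, so $r_\delta\to0$
uniformly. Thus
\begin{align*}
g'(0)\ge-\|\bar s-s_{\phi_0}+r_\delta\|_{\phi_0}\,\|\ell^\eps_{\phi_0}(\phi_1)\|_{\phi_0},
\end{align*}
and (\ref{slope}) follows from Lemma \ref{log}(3) on letting $\eps\to0$.
\end{proof}

\section{Discrete flows and minimizing movements}\label{defsec}

In this section we recall the definitions of \cite[\S4]{Streets}.

\begin{defn}
The \emph{lower semicontinuous extension} of $\nu$ to $\Hb$ is
\begin{align*}
\nub(x)=\lim_{r\to0}\ \inf\{\nu(\phi)\mid\phi\in\HH,\ d(\phi,x)<r\}.
\end{align*}
\end{defn}

This function is lower semicontinuous by construction. By (\ref{slope}) it agrees
with $\nu$ on $\HH$, so it is the extension used in \cite{Streets}. Moreover
\begin{align}\label{slopebar}
\nub(x)\ge\nu(\chi)-\sqrt{\CC(\chi)}\;d(\chi,x)\qquad
\text{for all }\chi\in\HH,\ x\in\Hb .
\end{align}
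In particular $\nub$ takes values in $(-\infty,+\infty]$.

\begin{defn}
For $x\in\Hb$ and $\tau>0$ let
\begin{align*}
\FF_{x,\tau}(z)=\frac{d^2(x,z)}{2\tau}+\nub(z).
\end{align*}
The \emph{resolvent} $W_\tau(x)$ is the minimizer of $\FF_{x,\tau}$ on $\Hb$. It
exists and is unique by Proposition \ref{resolvent} below.
\end{defn}

\begin{defn}
Let $0=t_0<t_1<\cdots$ tend to infinity, and put $\tau_i=t_i-t_{i-1}$. The
\emph{mesh} of this partition is $\sup_i\tau_i$. The \emph{discrete Calabi flow}
starting at $x_0\in\Hb$ is the sequence $x_i=W_{\tau_i}(x_{i-1})$, which we
identify with the path given by $x(t)=x_i$ for $t\in[t_i,t_{i+1})$. A path in
$\Hb$ is a \emph{$K$-energy minimizing movement} with initial condition $x_0$ if
it is the pointwise limit, with respect to $d$, of discrete Calabi flows starting
at $x_0$ whose meshes tend to zero.
\end{defn}

\begin{rmk}
In \cite{Streets} the partitions are taken on finite intervals $[0,T]$. Any such
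partition extends to $[0,\infty)$ with the same mesh, so Theorem \ref{mainthm}
covers these as well. In particular it gives
$\phi_t=\lim_{j\to\infty}W^j_{t/j}(\phi_0)$, which is the path constructed there.
\end{rmk}

\section{Long time existence}\label{ltesec}

\subsection{The resolvent}

\begin{prop}\label{resolvent}
For $x\in\Hb$ and $\tau>0$ the functional $\FF_{x,\tau}$ has a unique minimizer
$y\in\Hb$. It satisfies $\nub(y)<\infty$, and for all $z\in\Hb$,
\begin{align}\label{EVI}
d(y,z)\left(d(y,z)-d(x,z)\right)\le\tau\left(\nub(z)-\nub(y)\right).
\end{align}
\end{prop}

\begin{proof}
Write $\FF=\FF_{x,\tau}$ and $\mu=\inf_\HH\FF$. By (\ref{slopebar}) $\mu$ is
finite, and by the definition of $\nub$ it is also the infimum over $\Hb$.
Proposition \ref{CN} and (\ref{Kmid}) give, for $\phi_0,\phi_1\in\HH$,
\begin{align}\label{Fmid}
\limsup_{\eps\to0}\FF(m_\eps)\le\tfrac12\FF(\phi_0)+\tfrac12\FF(\phi_1)
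-\frac{d^2(\phi_0,\phi_1)}{8\tau}.
\end{align}
The left side is at least $\mu$. Hence a minimizing sequence $y_j\in\HH$ is
Cauchy, and its limit $y$ satisfies $\FF(y)=\mu$.

Suppose that for some $\kappa\ge0$ we know
\begin{align}\label{kappa}
\FF(z)\ge\mu+\frac{\kappa}{2\tau}\,d^2(y,z)\qquad\text{for all }z\in\HH .
\end{align}
Fix $z\in\HH$, and take $\phi_0=y_j$ and $\phi_1=z$. Proposition \ref{CN} at the
point $z$ gives $\limsup_{\eps\to0} d(z,m_\eps)\le\frac12d(y_j,z)$, so
\begin{align*}
\liminf_{\eps\to0}d(y,m_\eps)\ge d(y,z)-\tfrac12d(y_j,z).
\end{align*}
Apply (\ref{kappa}) to $m_\eps$ on the left side of (\ref{Fmid}), and then let
$j\to\infty$. The result is
\begin{align*}
\mu+\frac{\kappa}{8\tau}\,d^2(y,z)\le\tfrac12\mu+\tfrac12\FF(z)-\frac{1}{8\tau}\,d^2(y,z),
\end{align*}
which is (\ref{kappa}) with $(1+\kappa)/2$ in place of $\kappa$. Since
(\ref{kappa}) holds for $\kappa=0$, by iteration it holds for $\kappa=1$. By the
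definition of $\nub$ it then holds for all $z\in\Hb$. This shows that $y$ is the
only minimizer, and that
\begin{align*}
d^2(y,z)+d^2(x,y)-d^2(x,z)\le2\tau\left(\nub(z)-\nub(y)\right).
\end{align*}
Inserting $d^2(x,y)\ge(d(y,z)-d(x,z))^2$ gives (\ref{EVI}).
\end{proof}

\subsection{Comparison of discrete flows}

\begin{lemma}\label{compare}
Let $x$ and $x'$ be discrete Calabi flows of mesh at most $h$. For all
$\chi\in\HH$ and $t,t'\ge0$,
\begin{align*}
d(x(t),x'(t'))\le d(x_0,\chi)+d(x_0',\chi)
+\sqrt{\CC(\chi)}\left(|t-t'|+h+\sqrt{h(t+t')}\right).
\end{align*}
\end{lemma}

\begin{proof}
Put $L=\sqrt{\CC(\chi)}$, $R=d(x_0,\chi)+d(x_0',\chi)$, and
\begin{align*}
a_{ij}=d(x_i,x_j'),\qquad
b_{ij}=(t_i-t_j')^2+\sum_{p\le i}\tau_p^2+\sum_{p\le j}(\tau_p')^2 .
\end{align*}
We show by induction on $i+j$ that
\begin{align}\label{claim}
a_{ij}\le R+L\sqrt{b_{ij}} .
\end{align}
By (\ref{EVI}) with $z=\chi$ and (\ref{slopebar}),
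$d(x_i,\chi)\le d(x_{i-1},\chi)+L\tau_i$. Hence $a_{i0}\le R+Lt_i$, which gives
(\ref{claim}) for $j=0$. The case $i=0$ is symmetric.

Now let $i,j\ge1$, so that $\nub(x_i)$ and $\nub(x_j')$ are finite. Write
$\tau=\tau_i$ and $\tau'=\tau_j'$. Two applications of (\ref{EVI}) give
\begin{align*}
a_{ij}(a_{ij}-a_{i-1,j})&\le\tau\left(\nub(x_j')-\nub(x_i)\right),\\
a_{ij}(a_{ij}-a_{i,j-1})&\le\tau'\left(\nub(x_i)-\nub(x_j')\right).
\end{align*}
Multiplying these by $\tau'$ and $\tau$ respectively and adding, we find
\begin{align*}
a_{ij}\le\frac{\tau'a_{i-1,j}+\tau\,a_{i,j-1}}{\tau+\tau'} .
\end{align*}
On the other hand $b_{i-1,j}=b_{ij}-2\tau(t_i-t_j')$ and
$b_{i,j-1}=b_{ij}+2\tau'(t_i-t_j')$, so
\begin{align*}
b_{ij}=\frac{\tau'b_{i-1,j}+\tau\,b_{i,j-1}}{\tau+\tau'} .
\end{align*}
Thus (\ref{claim}) follows from the inductive hypothesis and the concavity of the
square root. Finally, if $t\in[t_i,t_{i+1})$ and $t'\in[t_j',t_{j+1}')$ then
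$b_{ij}\le(|t-t'|+h)^2+h(t+t')$, and the lemma follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{resolvent}, each partition determines a unique discrete
Calabi flow starting at $\phi_0$. Fix $T,\eta>0$, and choose $\chi\in\HH$ with
$d(\phi_0,\chi)<\eta$. By Lemma \ref{compare}, any two of these flows with mesh
at most $h$ satisfy
\begin{align*}
\sup_{0\le t\le T}d(x(t),x'(t))\le2\eta+\sqrt{\CC(\chi)}\left(h+\sqrt{2hT}\right).
\end{align*}
The right side is less than $3\eta$ for small $h$. Since $\Hb$ is complete, the
discrete flows converge as $h\to0$, locally uniformly in $t$, to a single path
$\phi:[0,\infty)\to\Hb$. This path is a $K$-energy minimizing movement with
initial condition $\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{propthm}]
Letting $h\to0$ in Lemma \ref{compare} gives, for every $\chi\in\HH$,
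\begin{align*}
d(\phi_t,\psi_{t'})\le d(\phi_0,\chi)+d(\psi_0,\chi)+\sqrt{\CC(\chi)}\,|t-t'| .
\end{align*}
Taking $\psi=\phi$ and $\chi$ close to $\phi_0$ gives uniform continuity. Taking
$t=t'$ and $\chi\to\phi_0$ gives $d(\phi_t,\psi_t)\le d(\phi_0,\psi_0)$. Lastly
$\nub(W_\tau(x))\le\FF_{x,\tau}(x)=\nub(x)$, so $\nub(\phi_t)\le\nub(\phi_0)$ by
lower semicontinuity.
\end{proof}

\section{Conclusion}

The proof shows that the existence of minimizing movements does not depend on the
regularity of geodesics in $\HH$, or on a description of the points of $\Hb$. For
the same reason it says nothing new about the regularity of the solution. The
identification of $\phi_t$ with a path of finite energy potentials, and the study
of its behavior as $t\to\infty$, use the pluripotential theory developed in
\cite{Darvas} and \cite{BDL}.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric
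spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BB} R. Berman, B. Berndtsson, \emph{Convexity of the K-energy on the space
of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30
(2017), 1165--1196.

\bibitem{BDL} R. Berman, T. Darvas, C. H. Lu, \emph{Convexity of the extended
K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21
(2017), 2945--2988.

\bibitem{CalabiChen} E. Calabi, X. X. Chen, \emph{The space of K\"ahler metrics II},
J. Differential Geom. 61 (2002), 173--193.

\bibitem{Chen} X. X. Chen, \emph{The space of K\"ahler metrics}, J. Differential
Geom. 56 (2000), 189--234.

\bibitem{ChenLBM} X. X. Chen, \emph{On the lower bound of the Mabuchi energy and its
application}, Internat. Math. Res. Notices (2000), 607--623.

\bibitem{Chen3} X. X. Chen, \emph{Space of K\"ahler metrics III: on the lower bound
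of the Calabi energy and geodesic distance}, Invent. Math. 175 (2009), 453--503.

\bibitem{CLP} X. X. Chen, L. Li, M. P\u{a}un, \emph{Approximation of weak geodesics
and subharmonicity of Mabuchi energy}, Ann. Fac. Sci. Toulouse Math. (6) 25
(2016), 935--957.

\bibitem{ChenTian} X. X. Chen, G. Tian, \emph{Geometry of K\"ahler metrics and
foliations by holomorphic discs}, Publ. Math. IH\'ES 107 (2008), 1--107.

\bibitem{CD} Ph. Cl\'ement, W. Desch, \emph{A Crandall-Liggett approach to gradient
flows in metric spaces}, J. Abstr. Differ. Equ. Appl. 1 (2010), 46--60.

\bibitem{CL} M. Crandall, T. Liggett, \emph{Generation of semi-groups of nonlinear
transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

\bibitem{Darvas} T. Darvas, \emph{The Mabuchi completion of the space of K\"ahler
potentials}, Amer. J. Math. 139 (2017), 1275--1313.

\bibitem{GuanLi} B. Guan, Q. Li, \emph{Complex Monge-Amp\`ere equations and totally
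real submanifolds}, Adv. Math. 225 (2010), 1185--1223.

\bibitem{Kobayashi} Y. Kobayashi, \emph{Difference approximation of Cauchy problems
for quasi-dissipative operators and generation of nonlinear semigroups}, J. Math.
Soc. Japan 27 (1975), 640--665.

\bibitem{Lang} S. Lang, \emph{Fundamentals of differential geometry}, Springer, 1999.

\bibitem{Lempert} L. Lempert, \emph{The principle of least action in the space of
K\"ahler potentials}, arXiv:2009.09949.

\bibitem{Li} L. Li, \emph{Approximation of weak geodesics and subharmonicity of
Mabuchi energy, II: $\eps$-geodesics}, arXiv:2102.05277.

\bibitem{Mabuchi} T. Mabuchi, \emph{K-energy maps integrating Futaki invariants},
Tohoku Math. J. 38 (1986), 575--593.

\bibitem{Mayer} U. Mayer, \emph{Gradient flows on nonpositively curved metric spaces
and harmonic maps}, Comm. Anal. Geom. 6 (1998), 199--253.

\bibitem{OpenAI} OpenAI, \emph{A finite-time singularity of Calabi flow on projective
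space}, preprint, September 2026, github.com/openai/math.

\bibitem{Streets} J. Streets, \emph{Long time existence of minimizing movement
solutions of Calabi flow}, Adv. Math. 259 (2014), 688--729.

\end{thebibliography}

\end{document}
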